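\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pc}{\Phi^{\mathrm{cyc}}}
\newcommand{\bpartial}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Conjugate Variables and the Closure of the Cyclic Gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
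Voiculescu asked whether the conjugate variables of a tuple with finite free Fisher information are always an $L^2$-limit of cyclic gradients. Mai and Speicher suggested that this might hold at least for differentiable conjugate variables. We show that both statements fail for every number $n\geq 2$ of variables. In fact, the conjugate variables can be bounded, differentiable, and arbitrarily close to being orthogonal to all cyclic gradients. Such examples exist near every distribution, and they can have finite microstates free entropy. For free gradients, in contrast, we prove an $L^2$-version of the Poincar\'e lemma.
\end{abstract}
\maketitle

\section{INTRODUCTION}

Conjugate variables are the free analogue of the score function $-\nabla\log\varrho$ of a probability density $\varrho$. The classical score is a gradient by definition. Conjugate variables are defined only through integration by parts, and it is not clear whether they are a gradient in any sense.

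Let $X=(X_1,\dots,X_n)$ be a tuple of selfadjoint operators in a tracial $W^\ast$-probability space $(\M,\tau)$. Suppose that its conjugate variables $\xi=(\xi_1,\dots,\xi_n)$ exist, so that the free Fisher information $\Phi^\ast(X)=\|\xi\|_2^2$ is finite; see Section \ref{sec:prelim} for the definitions. Let $\G(X)$ be the $L^2$-closure of the space
$$\{(\D p)(X)\mid p\in\C\langle x_1,\dots,x_n\rangle\}$$
of cyclic gradients, and let $P_X$ be the orthogonal projection onto $\G(X)$. Voiculescu \cite{Voi00a} asked whether $\xi$ always belongs to $\G(X)$. The question comes from the large deviation bound of Cabanal-Duvillard and Guionnet \cite{CDG01}, which differs from the bound predicted by free entropy by a term involving cyclic gradients.

For $n=1$ the answer is yes, because every polynomial is a derivative. Voiculescu showed that a tuple $p$ of polynomials is a cyclic gradient if and only if $\sum_j[x_j,p_j]=0$, and deduced a positive answer when the $\xi_j$ are polynomials in $X$. Mai and Speicher \cite[Theorem 1.1]{MS21} added the equivalent condition $\partial_ip_j=\sigma(\partial_jp_i)$, where $\sigma$ is the flip. They extended the characterization to generalized difference quotient rings, and Ito \cite{Ito23} applied their calculus to fully matricial functions. Conjugate variables satisfy both conditions:
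\begin{equation}\label{eq:closed}
\sum_{j=1}^n[X_j,\xi_j]=0,\qquad \bpartial_i\xi_j=\sigma(\bpartial_j\xi_i)\quad\text{for $i,j=1,\dots,n$}.
\end{equation}
The first identity always holds \cite[Corollary 5.12]{Voi99}. The second holds whenever $\xi$ is \emph{differentiable}, i.e., whenever each $\xi_j$ lies in the domain of the closure $\bpartial$ of the free gradient \cite[Lemma 36]{Dab14a}. This led to the guess in \cite[Remark 1.2]{MS21} that $\xi\in\G(X)$ at least in the differentiable case. A positive answer for distributions of finite entropy was suggested in \cite[Section 7.2]{Gui04}. To our knowledge, none of these versions had been decided. Our first theorem answers all of them.

\begin{theorem}\label{thm:main}
For every $n\geq2$ and every $\delta>0$, there is a selfadjoint $n$-tuple $X$ with finite free Fisher information and finite microstates free entropy whose conjugate variables are bounded, differentiable, and satisfy
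$$\|P_X\xi\|_2\leq\delta\,\|\xi\|_2.$$
In particular, $\xi$ satisfies \eqref{eq:closed}, but $\xi\notin\G(X)$ as soon as $\delta<1$.
\end{theorem}

The range of $n$ is optimal, as we have seen. So is the range of $\delta$: since $X\in\G(X)$ and $\langle\xi,X\rangle=n$, the vector $P_X\xi$ never vanishes.

We will prove a more precise statement. We call $\Pc(X):=\|P_X\xi\|_2^2$ the \emph{cyclic Fisher information}, so that Voiculescu's question asks whether $\Pc=\Phi^\ast$. It turns out that, near any distribution, $\Phi^\ast$ can be raised by any amount while $\Pc$ hardly changes.

\begin{theorem}\label{thm:dense}
Let $n\geq2$, let $X$ be a selfadjoint $n$-tuple with $\Phi^\ast(X)<\infty$, and let $R>\max_j\|X_j\|$ and $\lambda\in(0,\infty]$. Then there are selfadjoint $n$-tuples $X^{(k)}$, with entries of norm less than $R$ and with bounded differentiable conjugate variables, which converge to $X$ in distribution and satisfy
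$$\lim_{k\to\infty}\Pc(X^{(k)})=\Pc(X),\qquad \lim_{k\to\infty}\Phi^\ast(X^{(k)})=\Phi^\ast(X)+\lambda.$$
If $W^\ast(X)$ is Connes embeddable, then each $X^{(k)}$ has finite microstates free entropy.
\end{theorem}

The variational formula \eqref{eq:variational} below defines $\Pc$ also when $\xi$ does not exist. The next result says that even the existence of conjugate variables cannot be tested on cyclic gradients. Recall that a standard semicircular $n$-tuple has $\Pc=\Phi^\ast=n$.

\begin{corollary}\label{cor:infinite}
For $n\geq2$ and $\delta>0$, there are selfadjoint $n$-tuples $X$, arbitrarily close in distribution to a standard semicircular tuple, with $\Pc(X)\leq n+\delta$ and $\Phi^\ast(X)=\infty$.
\end{corollary}

Mai and Speicher also characterized free gradients of polynomials \cite[Theorem 1.3]{MS21}. Our last theorem shows that this characterization, unlike the cyclic one, does pass to $L^2$.

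Put $H:=L^2(W^\ast(X),\tau)$, and let $\mathfrak D$ be the domain of $\bpartial$, a Hilbert space in the graph norm. We call $u\in(H\otimes H)^n$ \emph{irrotational} if $(\partial_i\otimes\id)u_j=(\id\otimes\partial_j)u_i$ holds weakly, i.e., if
\begin{equation}\label{eq:irrot}
\langle u_j,\partial_i^\ast(a\otimes b)\otimes c\rangle=\langle u_i,a\otimes\partial_j^\ast(b\otimes c)\rangle\qquad\text{for all $a,b,c\in\C\langle X\rangle$ and all $i,j$}.
\end{equation}

\begin{theorem}\label{thm:free}
Let $\Phi^\ast(X)<\infty$. Then $\bpartial q$ is irrotational for every $q\in\mathfrak D$. Conversely, if $u\in(H\otimes H)^n$ is irrotational, then
$$q:=(\id\otimes\tau)\Big(\sum_{j=1}^nu_j\sharp[X_j,1\otimes1]\Big)$$
satisfies $\langle q,\partial_i^\ast v\rangle=\langle u_i,v\rangle$ for all $v\in\C\langle X\rangle\otimes\C\langle X\rangle$ and all $i$. If in addition each $u_j$ lies in the Hilbert space tensor product $\mathfrak D\otimes H$, then $q\in\mathfrak D$ and $\bpartial q=u$.
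\end{theorem}

\begin{remark}
We describe the idea behind Theorem \ref{thm:main}. The velocity of a motion which preserves the distribution is orthogonal to all cyclic gradients; such vector fields were studied in \cite{Voi02,IM23}. We construct one whose conditional expectation onto $W^\ast(X)$ nearly cancels $\xi$.

We add to semicircular noise a signal which is block diagonal over a circle, and we rotate the circle. On one arc the amplitude of the signal grows. There, auxiliary variables mark the support of the signal, which can therefore be separated from the noise. On another arc the amplitude shrinks and there is no marker, so that the signal cannot be told from noise. Seen from $W^\ast(X)$, the rotation thus removes noise at a fixed rate, although no moment changes.

The closest earlier work is the separation of microstates and non-microstates free entropy by OpenAI \cite{OAI26} and its variant by Jekel \cite{Jek26}. From there we take the cumulant expansion of Lemma \ref{lem:stein}, and the observation that a block structure spread over many coordinates is found by paving with projections but may be missed by the free conditional expectation. What we add is the closed loop between the two regimes and the passage to any $n\geq2$.
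\end{remark}

\begin{remark}
Our examples have $\bpartial_i\xi_j\in H\otimes H$. We do not decide whether there are also examples with Lipschitz conjugate variables, i.e., with $\bpartial_i\xi_j$ bounded.
\end{remark}

The paper is organized as follows. Section \ref{sec:prelim} fixes the notation and contains two general lemmas. Section \ref{sec:noise} deals with semicircular perturbations. In Section \ref{sec:example}, we construct an example with a large number of variables, and in Section \ref{sec:insert}, we insert it into a small corner of an arbitrary $n$-tuple. Theorems \ref{thm:main} and \ref{thm:dense} and Corollary \ref{cor:infinite} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:free} in Section \ref{sec:free}.

\section{PRELIMINARIES}\label{sec:prelim}

\subsection{Gradients and Fisher information}

We enlarge $(\M,\tau)$ by free products whenever this is convenient. For tuples, $\|\eta\|_2^2:=\sum_j\|\eta_j\|_2^2$. We write $E_X$ for the orthogonal projection onto $L^2(W^\ast(X),\tau)$, applied entrywise to tuples. For a monomial $f\in\C\langle x_1,\dots,x_n\rangle$, the noncommutative and the cyclic derivatives are
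$$\partial_jf=\sum_{f=f'x_jf''}f'\otimes f'',\qquad \D_jf=\sum_{f=f'x_jf''}f''f'.$$
For an element $y$ of a bimodule, we put $(a\otimes b)\sharp y:=a\cdot y\cdot b$ and $[a,y]:=a\cdot y-y\cdot a$. Tensor squares carry the outer bimodule structure, so that $(a\otimes b)\sharp(c\otimes d)=ac\otimes db$.

The \emph{conjugate variables} of $X$, if they exist, are the selfadjoint vectors $\xi_j\in L^2(W^\ast(X),\tau)$ with
$$\tau(\xi_jf(X))=(\tau\otimes\tau)\big((\partial_jf)(X)\big)\qquad\text{for all polynomials $f$}.$$
In this case, $X$ satisfies no algebraic relation \cite{MSW17}. Moreover, $\C\langle X\rangle\otimes\C\langle X\rangle$ lies in the domain of each $\partial_j^\ast$, so that $\partial=(\partial_1,\dots,\partial_n)$ is closable \cite[Section 4]{Voi98a}.

For an $n$-tuple $q$ of polynomials, put $Q_X(q):=2\operatorname{Re}\sum_j(\tau\otimes\tau)((\partial_jq_j)(X))-\|q(X)\|_2^2$. By the Riesz representation theorem,
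\begin{equation}\label{eq:variational}
\Phi^\ast(X)=\sup_qQ_X(q),\qquad\Pc(X)=\sup_pQ_X(\D p),
\end{equation}
where the second formula is a definition if $\xi$ does not exist. Both quantities are therefore lower semicontinuous under convergence in distribution. Both are divided by $r^2$ when $X$ is replaced by $rX$.

Since $\D_j(p^\ast)=(\D_jp)^\ast$, a tuple $\eta$ is orthogonal to $\G(X)$ if and only if $\sum_j\tau(\eta_j(\D_jp)(X))=0$ for all $p$. For bounded selfadjoint $\eta$, this sum is the derivative of $\tau(p(X+r\eta))$ at $r=0$.

\begin{lemma}\label{lem:lift}
Let $\Theta:W^\ast(X)^n\to\M^{n'}$ be linear, $\ast$-preserving, and bounded for $\|\cdot\|_2$, and let $W\in\M^{n'}$ be selfadjoint. Suppose that, for selfadjoint $Y\in W^\ast(X)^n$, every moment of $\Theta(Y)+W$ is a fixed polynomial function of the moments of $Y$. If $\eta\in L^2(W^\ast(X),\tau)^n$ is orthogonal to $\G(X)$, then $\Theta(\eta)$ is orthogonal to $\G(\Theta(X)+W)$.
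\end{lemma}

\begin{proof}
Given $p$, write $\tau(p(\Theta(Y)+W))=F(\tau(f_1(Y)),\dots,\tau(f_k(Y)))$. We differentiate at $Y=X$ in a bounded selfadjoint direction $\eta$ and obtain
$$\sum_j\tau\big(\Theta(\eta)_j(\D_jp)(\Theta(X)+W)\big)=\sum_j\tau\big(\eta_j(\D_jq)(X)\big),$$
where $q$ is a linear combination of $f_1,\dots,f_k$ that does not depend on $\eta$. By linearity and continuity, this identity holds for all $\eta\in L^2(W^\ast(X),\tau)^n$.
\end{proof}

\subsection{Derivations and freeness}

The following fact goes back to \cite{Voi98a,Voi00b}.

\begin{lemma}\label{lem:free}
Let $\A$ and $\B$ be unital $\ast$-algebras which are represented in $\M$ with free images. Extend a derivation $\delta:\A\to\A\otimes\A$ to the algebraic free product $\A\ast\B$ by $\delta(\B)=0$, and let $E:\A\ast\B\to\A$ be the conditional expectation. Then $\delta\circ E=(E\otimes E)\circ\delta$.

Consequently, if $\zeta\in L^2(W^\ast(\A),\tau)$ satisfies $(\tau\otimes\tau)(\delta g)=\tau(\zeta g)$ for all $g\in\A$, then it does so for all $g\in\A\ast\B$.
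\end{lemma}

\begin{proof}
The free product is the direct sum of $\A$ and the span of the words $a_0b_1a_1\cdots b_ka_k$ with $k\geq1$, where all $b_i\in\B$ and $a_1,\dots,a_{k-1}\in\A$ are centered. The map $E$ annihilates these words. If we apply $\delta$ to such a word, then in each resulting tensor at least one leg is again a word of this form. This proves the first claim. The second follows by applying $\tau\otimes\tau$.
\end{proof}

In particular, if $S$ is a standard semicircular element which is free from $\B$, then
\begin{equation}\label{eq:ibp}
\tau(bSa\,g)=(\tau\otimes\tau)\big((\partial_Sg)\sharp(a\otimes b)\big)\qquad\text{for $a,b\in\B$ and $g\in\B\langle S\rangle$},
\end{equation}
where the derivation $\partial_S$ vanishes on $\B$. We also use that a centered selfadjoint element $y$ which is free from $\B$ satisfies
\begin{equation}\label{eq:isometry}
\|u\sharp y\|_2=\|u\|_2\,\|y\|_2\qquad\text{for $u\in\B\otimes\B$}.
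\end{equation}

\subsection{Free cumulants}

We denote the free cumulants by $\kappa_k$. Let $s$ be a standard semicircular element which is free from $\A$, and put $\Pi(a):=sas$. Then, by \cite[Example 12.19]{NS06},
\begin{equation}\label{eq:poisson}
\kappa_k(\Pi(a_1),\dots,\Pi(a_k))=\tau(a_1\cdots a_k)\qquad\text{for $a_1,\dots,a_k\in\A$}.
\end{equation}
In particular, if $a$ is centered, then $\Pi(a)$ is centered and $\|\Pi(a)\|_2=\|a\|_2$.

\section{SEMICIRCULAR PERTURBATIONS}\label{sec:noise}

\subsection{Conditional expectations and cumulants}

Let $S=(S_1,\dots,S_n)$ be a standard semicircular tuple. For a word $w$ in the letters $1,\dots,n$, let $w^-$ be $w$ without its last letter. Define
$$U_\emptyset:=1,\qquad U_{wi}:=S_iU_w-1_{\{w\text{ ends with }i\}}U_{w^-}.$$
These Chebyshev polynomials correspond to the standard basis of the full Fock space. Hence they are orthonormal, and $(\tau\otimes\id)\partial_{S_i}$ acts on them as the annihilation operator: it maps $U_w$ to $1_{\{w\text{ ends with }i\}}U_{w^-}$. The next lemma is a form of the Stein identity used in \cite{OAI26,Jek26}.

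\begin{lemma}\label{lem:stein}
Let $S$ be free from an algebra which contains $b$ and the selfadjoint tuple $Y$, and put $Z:=Y+S$. Then the conjugate variables of $Z$ are $E_ZS$. For $w=(i_1,\dots,i_k)$, put $\kappa_w:=\kappa_{k+1}(b,Y_{i_1},\dots,Y_{i_k})$. If $\sum_w|\kappa_w|^2<\infty$, then
$$E_Zb=E_Z\Big(\sum_w\kappa_wU_w\Big).$$
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:ibp}. Let $f$ be a monomial. Applying \eqref{eq:ibp} to $g=U_wf(Z)$ gives
$$\tau(U_{wi}f(Z))=\sum_{f=f'x_if''}\tau(U_wf'(Z))\,\tau(f''(Z)).$$
By induction,
$$\tau(U_wf(Z))=\sum_{f=f_0x_{i_1}f_1\cdots x_{i_k}f_k}\tau(f_0(Z))\cdots\tau(f_k(Z)).$$
Now we sort the moment-cumulant expansion of $\tau(bf(Z))$ according to the block that contains $b$. By freeness, $\kappa_{k+1}(b,Z_{i_1},\dots,Z_{i_k})=\kappa_w$. Thus $\tau(bf(Z))=\sum_w\kappa_w\tau(U_wf(Z))$, where the sum is finite. As $f$ is arbitrary, the lemma follows.
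\end{proof}

\subsection{Regularization}

Item (iii) below is due to Dabrowski \cite{Dab14b}. We include a short direct proof.

\begin{proposition}\label{prop:smooth}
Let $\Phi^\ast(X)<\infty$ and put $X(s):=X+\sqrt s\,S$, with $S$ free from $X$.
\begin{enumerate}
\item For $s>0$, the conjugate variables of $X(s)$ are bounded.
\item As $s\to0$, we have $\Phi^\ast(X(s))\to\Phi^\ast(X)$ and $\Pc(X(s))\to\Pc(X)$.
\item For almost every $s>0$, the conjugate variables of $X(s)$ are differentiable.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{eq:ibp}, they are given by $s^{-1/2}E_{X(s)}S$.

(ii) By Lemma \ref{lem:free}, they are also given by $E_{X(s)}\xi$, so that $\Phi^\ast(X(s))\leq\Phi^\ast(X)$. By Lemma \ref{lem:lift}, $\xi-P_X\xi$ is orthogonal to $\G(X(s))$, so that $\Pc(X(s))\leq\Pc(X)$. Lower semicontinuity gives the claim.

(iii) Put $Y:=X(s)$ and $Y':=Y+\sqrt r\,S'$, with a further standard semicircular tuple $S'$ free from $Y$. Then $Y'$ has the distribution of $X(s+r)$. Let $F=f(Y')$ for a polynomial $f$. By Lemma \ref{lem:free}, $E_YF$ is a polynomial in $Y$ and $\partial_jE_YF=(E_Y\otimes E_Y)((\partial_jf)(Y'))$. Hence \eqref{eq:ibp} yields
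$$\Big\langle F,\sum_ju_j\sharp S'_j\Big\rangle=\sqrt r\,\langle\partial E_YF,u\rangle\qquad\text{for $u\in(\C\langle Y\rangle\otimes\C\langle Y\rangle)^n$}.$$
The map $u\mapsto\sum_ju_j\sharp S_j'$ is isometric, and its range is orthogonal to $W^\ast(Y)$. Therefore
\begin{equation}\label{eq:smoothing}
r\,\|\bpartial E_YF\|_2^2\leq\|F-E_YF\|_2^2.
\end{equation}
Since $\bpartial$ is closed, $E_YF$ lies in its domain and satisfies \eqref{eq:smoothing} for every $F\in L^2(W^\ast(Y'),\tau)$.

Let $\zeta$ and $\zeta'=E_{Y'}\zeta$ be the conjugate variables of $Y$ and $Y'$. Then
$$r\,\|\bpartial E_Y\zeta'_i\|_2^2\leq\|\zeta'-\zeta\|_2^2=\Phi^\ast(X(s))-\Phi^\ast(X(s+r)).$$
The monotone function $s\mapsto\Phi^\ast(X(s))$ is differentiable almost everywhere. At such a point $s$, the vectors $E_Y\zeta_i'$ converge to $\zeta_i$ as $r\to0$ and stay bounded in the graph norm. Thus $\zeta_i$ lies in the domain of $\bpartial$.
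\end{proof}

\section{AN EXAMPLE IN MANY VARIABLES}\label{sec:example}

\subsection{The construction}

Fix an integer $K\geq100$ and put
$$\eps:=K^{-11},\qquad m:=K^{17},\qquad N:=K^{21},\qquad\rho:=K^{5/2}.$$
These values are chosen so that
\begin{equation}\label{eq:parameters}
N\eps^2=\frac1K,\qquad m\eps^2=\frac1{K^5},\qquad\frac N{\rho^2}=N\rho^2K\eps=\frac mK.
\end{equation}

Let $\mathbb T$ be a circle made of four consecutive arcs $I_1,I_2,I_3,I_4$, where $I_1$ has length $\eps$ and each of the others has length $\eps/K$. The total length is at most $2\eps$. We complete $\mathbb T$, with its length measure, to a probability space $\Omega$ by adding one atom. Functions on $\mathbb T$ are extended by zero to this atom.

We define two continuous functions $h$ and $c$ on $\mathbb T$, such that $h$ and $\log c$ are affine on each arc:
\begin{center}
\begin{tabular}{c|cccc}
 & $I_1$ & $I_2$ & $I_3$ & $I_4$\\ \hline
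$h$ & $1$ & from $1$ to $0$ & $0$ & from $0$ to $1$\\
$c$ & from $\gamma/e$ to $\gamma$ & $\gamma$ & from $\gamma$ to $\gamma/e$ & $\gamma/e$
\end{tabular}
\end{center}
The constant $\gamma>0$ is determined by $N\int_{I_1}c^2=K$. This gives $\gamma^2=2K^2\eps/(1-e^{-2})$, and so
\begin{equation}\label{eq:gamma}
N\eps\gamma^2\leq3K,\qquad4m\gamma^4\leq36/K.
\end{equation}
Let a dot denote $\eps$ times the derivative along $\mathbb T$. Then
\begin{equation}\label{eq:dots}
\dot c=c\,1_{I_1}-Kc\,1_{I_3},\qquad\|\dot h\|_2^2=2K\eps,\qquad K\int_{I_3}c^k=\int_{I_1}c^k\quad(k\geq1).
\end{equation}

Let $g_1,\dots,g_m$ be the canonical generators of the free product $G$ of $m$ copies of $\mathbb Z/2\mathbb Z$, and put $\A:=L^\infty(\Omega)\,\overline\otimes\,L(G)$. We form the free product of $N$ copies of $\A$ with standard semicircular elements $s_1,\dots,s_N$, $S_1,\dots,S_m$, $S_1',\dots,S_N'$. For $a\in\A$, put $\Pi_l(a):=s_la^{(l)}s_l$, where $a^{(l)}$ is the $l$-th copy of $a$. Finally, we define
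$$Y_{jl}:=\Pi_l(cg_j),\qquad Z_j:=S_j+\sum_{l=1}^NY_{jl},\qquad H_l:=S_l'+K\,\Pi_l(h)$$
for $j=1,\dots,m$ and $l=1,\dots,N$. The $H_l$ are the markers mentioned in the introduction.

\begin{proposition}\label{prop:example}
The tuple $Z:=(Z_1,\dots,Z_m,\rho H_1,\dots,\rho H_N)$ satisfies
$$\Pc(Z)\leq\frac{100\,m}K\qquad\text{and}\qquad\frac m{144}\leq\Phi^\ast(Z)<\infty.$$
\end{proposition}

Write $E:=E_Z$. By \eqref{eq:ibp}, the conjugate variables $\xi$ of $Z$ exist; they are $\xi_j=ES_j$ and $\xi_l'=\rho^{-1}ES_l'$. We prove the two estimates in the next two subsections.

\subsection{The upper bound for the cyclic Fisher information}

Rotations of $\mathbb T$ induce trace-preserving automorphisms of the free product. Hence the distribution of $Z$ does not change if $c$ and $h$ are replaced by $c(\,\cdot+\eps r)$ and $h(\,\cdot+\eps r)$. The resulting path of tuples is bounded in operator norm. Since $c$ and $h$ are Lipschitz, it is differentiable in $L^2$ at $r=0$, and its velocity $\eta$ has the entries
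$$\eta_j=\sum_l\Pi_l(\dot cg_j),\qquad\eta_l'=\rho K\,\Pi_l(\dot h).$$
Differentiating the moments, we see that $\eta$ is orthogonal to $\G(Z)$, and then so is $E\eta$. Therefore
\begin{equation}\label{eq:competitor}
\Pc(Z)\leq\|\xi+K^{-1}E\eta\|_2^2.
\end{equation}

Since $\dot h$ is centered, \eqref{eq:parameters} and \eqref{eq:dots} show that the markers contribute at most
\begin{equation}\label{eq:markers}
N\big(\rho^{-1}+\rho\sqrt{2K\eps}\big)^2\leq6m/K
\end{equation}
to the right-hand side of \eqref{eq:competitor}.

For the other entries, we split $\eta_j=B_j+b_j$, where
$$B_j:=\sum_l\Pi_l(c1_{I_1}g_j),\qquad b_j:=-K\sum_l\Pi_l(c1_{I_3}g_j).$$
The summands of $B_j$ are free and centered, so that $\|B_j\|_2^2=N\int_{I_1}c^2=K$.

To $b_j$ we apply Lemma \ref{lem:stein}, for the tuple $(Z_1,\dots,Z_m,H_1,\dots,H_N)$, which generates the same algebra as $Z$. The cumulants $\kappa_w$ are given by \eqref{eq:poisson} and freeness. They vanish if $w$ contains the letter of a marker, because $h=0$ on $I_3$. For $w=(i_1,\dots,i_k)$ with letters in $\{1,\dots,m\}$, \eqref{eq:dots} gives
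$$\kappa_w=-N\int_{I_1}c^{k+1}\quad\text{if $g_jg_{i_1}\cdots g_{i_k}=1$},\qquad\kappa_w=0\quad\text{otherwise}.$$
A word which is trivial in $G$ admits a non-crossing pairing of equal letters. So only lengths $k=2r+1$ occur. There are at most $4^r$ non-crossing pairings of $2r+2$ points, and the letter of the first pair is $j$. Hence at most $(4m)^r$ words of length $2r+1$ contribute, each with $|\kappa_w|\leq K\gamma^{2r}$. For $r=0$, the only contribution is $\kappa_{(j)}U_{(j)}=-KS_j$. With \eqref{eq:gamma}, we conclude that
$$\|\xi_j+K^{-1}Eb_j\|_2^2\leq\sum_{r\geq1}(4m\gamma^4)^r\leq\frac{64}K.$$
Thus $\|\xi_j+K^{-1}E\eta_j\|_2\leq9K^{-1/2}$. Together with \eqref{eq:competitor} and \eqref{eq:markers}, this yields $\Pc(Z)\leq87m/K$.

\subsection{The lower bound for the free Fisher information}

Let $q_l$ be the spectral projection of $H_l$ for $(2,\infty)$. Since $\|S_l'\|=2$, the range of $q_l$ meets the kernel of $\Pi_l(h)$ trivially. Hence $\tau(q_l)\leq2\eps$. Put
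$$v:=\sum_lq_l\otimes q_l,\qquad v_l:=v-q_l\otimes q_l,\qquad u:=1\otimes1-v.$$
The $q_l$ are free, so that \eqref{eq:parameters} gives
\begin{equation}\label{eq:v}
(\tau\otimes\tau)(v)\leq\frac4K,\qquad\|v_l\|_2^2\leq\|v\|_2^2\leq N(2\eps)^2+N^2(2\eps)^4\leq\frac5K.
\end{equation}
Fix $j$. The element $u\sharp Z_j$ belongs to $W^\ast(Z)$, and \eqref{eq:ibp} shows that
\begin{equation}\label{eq:test}
\tau\big(\xi_j\,(u\sharp Z_j)\big)=\tau\big(S_j\,(u\sharp Z_j)\big)=(\tau\otimes\tau)(u)\geq1-\frac4K.
\end{equation}
We claim that $\|u\sharp Z_j\|_2\leq11$. By \eqref{eq:test}, this implies $\|\xi_j\|_2\geq1/12$ and so finishes the proof of Proposition \ref{prop:example}.

Changing the sign of $g_j$ in the $l$-th copy of $\A$ defines a trace-preserving automorphism. It changes the sign of $Y_{jl}$, and it fixes $S_j$, all markers, and $Y_{jl'}$ for $l'\neq l$. Hence the vectors $u\sharp S_j,u\sharp Y_{j1},\dots,u\sharp Y_{jN}$ are orthogonal. By \eqref{eq:isometry} and \eqref{eq:v}, $\|u\sharp S_j\|_2\leq2$. It therefore suffices to show that
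\begin{equation}\label{eq:claim}
\sqrt N\,\|u\sharp Y_{jl}\|_2\leq10.
\end{equation}
Put $a:=c1_{I_1}g_j$, $B:=\Pi_l(a)$, and $Y^\circ:=Y_{jl}-B$. Then
$$u\sharp Y_{jl}=-v_l\sharp Y_{jl}+(Y^\circ-q_lY^\circ q_l)+(B-q_lBq_l).$$

For the first term, note that $Y_{jl}$ is centered and free from the $q_{l'}$ with $l'\neq l$. By \eqref{eq:isometry}, \eqref{eq:v}, and \eqref{eq:gamma},
$$N\|v_l\sharp Y_{jl}\|_2^2\leq\frac5K\,N\cdot2\eps\gamma^2\leq30.$$

The second term is an orthogonal projection of $Y^\circ$, and $N\|Y^\circ\|_2^2\leq N\cdot3\eps\gamma^2/K\leq9$.

For the third term, we drop the index $l$. Since $ha=a$, we have
$$sa=K^{-1}(H-S')sa-sh(s^2-1)a.$$
As $H\geq-2$, we know that $\|(1-q)H\|\leq2$. By freeness, $\|sa\|_2=\|a\|_2$ and $\|h(s^2-1)a\|_2=\|h\|_2\|a\|_2$. Consequently,
$$\|(1-q)sa\|_2\leq\Big(\frac4K+2\sqrt{2\eps}\Big)\|a\|_2\leq\frac5K\|a\|_2.$$
Using $B=sas$, $\|s\|=2$, and $N\|a\|_2^2=K$, we get
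$$N\|B-qBq\|_2^2\leq2N\|(1-q)B\|_2^2\leq\frac{200}K\leq2.$$
Since $\sqrt{30}+3+\sqrt2<10$, this proves \eqref{eq:claim}. \qed

\section{INSERTING A TUPLE INTO A SMALL CORNER}\label{sec:insert}

The following proposition transfers both Fisher informations from any number of variables to any $n\geq2$.

\begin{proposition}\label{prop:insert}
Let $X$ be a selfadjoint $n$-tuple with $n\geq2$, and let $Z$ be a selfadjoint $d$-tuple, both with finite free Fisher information. Let $R>\max_j\|X_j\|$. For small $t>0$, there are selfadjoint $n$-tuples $X^t$, with entries of norm less than $R$, which converge to $X$ in distribution as $t\to0$ and satisfy
$$\lim_{t\to0}\Phi^\ast(X^t)=\Phi^\ast(X)+\Phi^\ast(Z),\qquad\limsup_{t\to0}\Pc(X^t)\leq\Pc(X)+\Pc(Z).$$
\end{proposition}

The proof occupies the rest of this section. We write $\xi^X$ and $\xi^Z$ for the conjugate variables of $X$ and $Z$. Constants in $O(\cdot)$ may depend on $X$, $Z$, and $R$, but not on $t$.

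\subsection{The construction}

We endow $\mathcal N:=W^\ast(X)\oplus(M_d(\C)\otimes W^\ast(Z))$ with the trace that gives the two summands the weights $1-dt$ and $dt$. Let $p_0$ be the unit of the first summand. Let $e_{ab}$ be the matrix units of the second, and put $p_a:=e_{aa}$, so that $\tau(p_a)=t$ for $a=1,\dots,d$. Take a standard semicircular $n$-tuple $S$ which is free from $\mathcal N$. We define subsets of $\{0,\dots,d\}^2$ by
$$F_1:=\{(a,a)\mid a\geq1\},\qquad F_2:=\{(a,b)\mid a\neq b\},\qquad F_j:=F_1\cup F_2\quad(j\geq3),$$
and we put $\widehat S_j:=\sum_{(a,b)\in F_j}p_aS_jp_b$. Since $(0,0)\notin F_j$, we have $\|\widehat S_j\|_2^2\leq2dt$. With fixed distinct numbers $\mu_1,\dots,\mu_d\in(\|X_1\|,R)$, let
\begin{align*}
X_1^t&:=X_1+t^{1/4}\widehat S_1+\sum_{a=1}^d\mu_ap_a,\\
X_2^t&:=X_2+t^{1/4}\widehat S_2+t^{1/4}\sum_{1\leq a\neq b\leq d}e_{ab}+t^{3/2}\sum_{a=1}^de_{aa}\otimes Z_a,\\
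X_j^t&:=X_j+t^{1/4}\widehat S_j\qquad(j\geq3).
\end{align*}
The norm bound and the convergence in distribution are clear. The operator $X_1^t$ is block diagonal, and for small $t$ the spectra of its blocks lie in fixed disjoint compact intervals. In particular, $p_0,\dots,p_d\in C^\ast(X_1^t)$. The off-diagonal blocks of each $X_j^t$ have norm $O(t^{1/4})$.

For $\eta\in L^2(W^\ast(X),\tau)^n$ and $\eta'\in L^2(W^\ast(Z),\tau)^d$, let $J_t(\eta,\eta')\in L^2(\mathcal N,\tau)^n$ be the tuple $\eta$ with $t^{-1/2}\sum_ae_{aa}\otimes\eta'_a$ added to its second entry. Then
\begin{equation}\label{eq:Jnorm}
\|J_t(\eta,\eta')\|_2^2=(1-dt)\|\eta\|_2^2+\|\eta'\|_2^2.
\end{equation}

\subsection{The conjugate variables}

\begin{lemma}\label{lem:conj}
For small $t$, the conjugate variables $\xi^t$ of $X^t$ exist, and
$$\|\xi^t-E_{X^t}J_t(\xi^X,\xi^Z)\|_2=O(t^{1/4}).$$
\end{lemma}

\begin{proof}
\emph{Step 1: derivations which fix the blocks.} On $\mathcal N_0:=\C\langle X\rangle\oplus(M_d(\C)\otimes\C\langle Z\rangle)$, let $\delta_j^X$ be the derivation that equals $\partial_j$ on the first summand and zero on the second. Let $\delta^Z$ be the derivation that vanishes on the first summand and is given on the second, for monomials $f$, by
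$$\delta^Z(e_{bc}\otimes f)=\sum_{a=1}^d\ \sum_{f=f'Z_af''}(e_{ba}\otimes f')\otimes(e_{ac}\otimes f'').$$
For $g\in\mathcal N_0$, the conjugate relations for $X$ and $Z$ give
$$(\tau\otimes\tau)(\delta_j^Xg)=(1-dt)\,\tau(\xi_j^Xg),\qquad(\tau\otimes\tau)(\delta^Zg)=t\sum_a\tau\big((e_{aa}\otimes\xi_a^Z)g\big).$$
By Lemma \ref{lem:free}, these identities persist on $\mathcal N_0\langle S\rangle$, where both derivations annihilate $S$. Now put
$$\delta_jg:=\delta_j^Xg+1_{\{j=2\}}t^{-3/2}\delta^Zg+t^{-1/4}\sum_{(a,b)\in F_j}(\partial_{S_j}g)\sharp(p_a\otimes p_b).$$
With \eqref{eq:ibp}, we find that $(\tau\otimes\tau)(\delta_jg)=\tau(\zeta_jg)$, where
$$\zeta:=J_t\big((1-dt)\xi^X,\xi^Z\big)+t^{-1/4}\widehat S=J_t(\xi^X,\xi^Z)+O(t^{1/4})\quad\text{in $L^2$}.$$
On the generators, $\delta_jX_k^t=0$ for $k\neq j$, $\delta_jX_j^t=1\otimes1$ for $j\geq2$, and $\delta_1X_1^t=\sum_{a=0}^dp_a\otimes p_a$.

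From now on, polynomials are evaluated at $X^t$. We write $\Lambda_j(f;u):=(\tau\otimes\tau)((\partial_jf)\sharp u)$. We have shown that, for all $f$,
\begin{equation}\label{eq:partial}
\Lambda_j(f;1\otimes1)=\tau(\zeta_jf)\quad(j\geq2),\qquad\sum_{a=0}^d\Lambda_1(f;p_a\otimes p_a)=\tau(\zeta_1f).
\end{equation}

\emph{Step 2: the off-diagonal blocks of the first variable.} It remains to represent $\Lambda_1(f;p_a\otimes p_b)$ for $a\neq b$ by a vector of norm $O(t^{1/4})$. Let $y,y'$ be polynomials in $X_1^t$ and let $j\geq2$. We apply \eqref{eq:partial} to $X_j^tyfy'$ and to $yfy'X_j^t$ and subtract. This gives
$$\Lambda_j(f;[X_j^t,y\otimes y'])=\tau(y'[\zeta_j,X_j^t]y\,f).$$
On the other hand, the Leibniz rule implies $\sum_j(\partial_jf)\sharp[X_j^t,u]=[f,u]$. With $\Gamma:=\sum_{j\geq2}[X_j^t,\zeta_j]$, we obtain
\begin{equation}\label{eq:gauge}
\Lambda_1(f;[X_1^t,y\otimes y'])=\tau\big((\tau(y')y-\tau(y)y'+y'\Gamma y)\,f\big).
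\end{equation}
By continuity, \eqref{eq:gauge} holds for all $y,y'\in C^\ast(X_1^t)$.

Put $r_a(z):=p_a(z-X_1^t)^{-1}$. Then $[X_1^t,r_a\otimes r_b]=r_a\otimes p_b-p_a\otimes r_b$. We integrate over a fixed contour that encloses the spectrum of the $a$-th block and no other part of the spectrum of $X_1^t$. For $a\neq b$, \eqref{eq:gauge} then gives $\Lambda_1(f;p_a\otimes p_b)=\tau(\omega_{ab}f)$, where
$$\omega_{ab}:=\frac1{2\pi i}\oint\big(\tau(r_b)r_a-\tau(r_a)r_b+r_b\Gamma r_a\big)\,dz.$$
The resolvents are uniformly bounded on the contour. One of $p_a,p_b$ has trace $t$, so the first two terms of the integrand are $O(t^{1/2})$ in $L^2$. Further, $X_j^t$ is bounded in operator norm and $\zeta_j$ is bounded in $L^2$, uniformly in $t$, and both are block diagonal up to $O(t^{1/4})$ in the respective norm. Hence $\|p_b\Gamma p_a\|_2=O(t^{1/4})$, and so $\|\omega_{ab}\|_2=O(t^{1/4})$.

In summary, $\xi_1^t=E_{X^t}(\zeta_1+\sum_{a\neq b}\omega_{ab})$ and $\xi_j^t=E_{X^t}\zeta_j$ for $j\geq2$.
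\end{proof}

\subsection{Proof of Proposition \ref{prop:insert}}

We first show that, for fixed $\eta$ and $\eta'$,
\begin{equation}\label{eq:recover}
\|(\id-E_{X^t})J_t(\eta,\eta')\|_2\to0\qquad\text{as $t\to0$}.
\end{equation}
By \eqref{eq:Jnorm}, we may assume that the entries of $\eta$ and $\eta'$ are polynomials. The algebra $W^\ast(X^t)$ contains the elements
$$p_0X_j^tp_0=X_j,\qquad t^{-3/2}p_aX_2^tp_a=e_{aa}\otimes Z_a,\qquad t^{-1/4}p_aX_2^tp_b=e_{ab}+p_aS_2p_b$$
for $1\leq a\neq b\leq d$. The compression of $S_2$ by the free projection $1-p_0$ is semicircular, with norm $2\sqrt{dt}$ \cite[Lecture 14]{NS06}. Therefore $e_{aa}\otimes\eta'_a$ is within $O(t^{1/2})$, in operator norm, of an element of $p_aW^\ast(X^t)p_a$. In $L^2$, this distance is $O(t)$. It still tends to zero after multiplication by $t^{-1/2}$, which proves \eqref{eq:recover}.

Lemma \ref{lem:conj} and \eqref{eq:recover} show that $\|\xi^t-J_t(\xi^X,\xi^Z)\|_2\to0$. By \eqref{eq:Jnorm}, we get $\Phi^\ast(X^t)\to\Phi^\ast(X)+\Phi^\ast(Z)$.

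Finally, $X^t$ depends affinely on $X$ and on $Z$. By freeness, its moments are polynomial functions of the moments of $X$ and of $Z$. We apply Lemma \ref{lem:lift} once to $X$ and once to $Z$, and see that $J_t(\xi^X-P_X\xi^X,\xi^Z-P_Z\xi^Z)$ is orthogonal to $\G(X^t)$. Hence
$$\|P_{X^t}\xi^t\|_2\leq\|J_t(P_X\xi^X,P_Z\xi^Z)\|_2+o(1)\leq\big(\Pc(X)+\Pc(Z)\big)^{1/2}+o(1).$$
This completes the proof. \qed

\section{PROOFS OF THE RESULTS ON CYCLIC GRADIENTS}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Choose numbers $\lambda_k\in(0,\infty)$ with $\lambda_k\to\lambda$. By Proposition \ref{prop:example}, the ratio $\Pc(Z)/\Phi^\ast(Z)$ can be made arbitrarily small, and it is invariant under scaling. So there are tuples $Z^{(k)}$ with $\Phi^\ast(Z^{(k)})=\lambda_k$ and $\Pc(Z^{(k)})\leq1/k$.

We apply Proposition \ref{prop:insert} to $X$ and $Z^{(k)}$ with a sufficiently small $t$. Then we put $X^{(k)}:=X^t+\sqrt s\,S$, where $S$ is a new standard semicircular tuple free from $X^t$, and $s$ is sufficiently small and outside the null set of Proposition \ref{prop:smooth}. In this way we achieve the norm bound, the regularity of the conjugate variables, the convergence in distribution, and the stated limit of $\Phi^\ast(X^{(k)})$. We also get $\limsup_k\Pc(X^{(k)})\leq\Pc(X)$. The reverse inequality for the limit inferior is lower semicontinuity.

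Suppose now that $W^\ast(X)$ is Connes embeddable. The algebra containing $X^t$ is built from $W^\ast(X)$ and abelian algebras by direct sums, free products, subalgebras, and tensor products with abelian or matrix algebras. These operations preserve embeddability; see \cite{Voi98b} for free products. So $X^t$ has matricial microstates. By asymptotic freeness \cite{Voi98b}, adding $\sqrt s$ times a GUE tuple to these gives microstates for $X^{(k)}$ with probability tending to one. As the Gaussian density is maximal at its center, the volume of the microstate spaces is bounded from below accordingly, and $\chi(X^{(k)})>-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:dense} to a standard semicircular $n$-tuple with $\lambda=\infty$, and take $k$ large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:infinite}]
The distributions of selfadjoint $n$-tuples with entries of norm at most $3$ form a compact metrizable space. Let $\mathcal K_0$ consist of those for which all norms are less than $3$, $\Phi^\ast<\infty$, and $\Pc<n+\delta$. It contains the standard semicircular distribution. Let $\mathcal K$ be the closure of $\mathcal K_0$.

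By lower semicontinuity, $\Pc\leq n+\delta$ on $\mathcal K$, and the sets $\{\Phi^\ast>k\}$ are open in $\mathcal K$. By Theorem \ref{thm:dense}, these sets are dense in $\mathcal K$. By Baire's theorem, their intersection is dense as well.
\end{proof}

\section{THE CHARACTERIZATION OF FREE GRADIENTS IN \texorpdfstring{$L^2$}{L2}}\label{sec:free}

In \cite{MS21}, antiderivatives are found by inverting a number operator. We use instead the identity behind Voiculescu's free Poincar\'e inequality (see \cite{Dab10}), which involves only bounded operators. Define $T_j:H\otimes H\to H$ and $T:(H\otimes H)^n\to H$ by
$$T_j(a\otimes b):=\tau(b)\,aX_j-\tau(X_jb)\,a,\qquad Tu:=\sum_jT_ju_j.$$
Thus the vector $q$ in Theorem \ref{thm:free} is $Tu$. Note that $T_j^\ast b=bX_j\otimes1-b\otimes X_j$.

\begin{lemma}\label{lem:homotopy}
For $u\in(\C\langle X\rangle\otimes\C\langle X\rangle)^n$ and $i=1,\dots,n$, we have
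$$\partial_iTu-u_i=\sum_j(\id\otimes T_j)\big((\partial_i\otimes\id)u_j-(\id\otimes\partial_j)u_i\big).$$
\end{lemma}

\begin{proof}
By the Leibniz rule,
$$\partial_iTu=\sum_j(\id\otimes T_j)(\partial_i\otimes\id)u_j+(\id\otimes\tau)(u_i)\otimes1.$$
Applying $\id\otimes\tau$ to $\sum_j(\partial_jf)\sharp[X_j,1\otimes1]=[f,1\otimes1]$ gives $\sum_jT_j\partial_jf=f-\tau(f)$. Therefore
$$u_i=\sum_j(\id\otimes T_j)(\id\otimes\partial_j)u_i+(\id\otimes\tau)(u_i)\otimes1.$$
The lemma follows by subtraction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Gradients of polynomials satisfy \eqref{eq:irrot} by coassociativity. Since \eqref{eq:irrot} is a closed condition on $u$, it holds for $\bpartial q$ whenever $q\in\mathfrak D$.

Conversely, fix $v\in\C\langle X\rangle\otimes\C\langle X\rangle$ and put $v_j:=(\id\otimes T_j^\ast)v\in\C\langle X\rangle^{\otimes3}$. For polynomial $u$, Lemma \ref{lem:homotopy} gives
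$$\langle Tu,\partial_i^\ast v\rangle-\langle u_i,v\rangle=\sum_j\Big(\langle u_j,(\partial_i^\ast\otimes\id)v_j\rangle-\langle u_i,(\id\otimes\partial_j^\ast)v_j\rangle\Big).$$
Both sides are continuous in $u$, so the identity holds on all of $(H\otimes H)^n$. If $u$ is irrotational, then the right-hand side vanishes, which is the asserted relation for $q=Tu$.

Finally, right multiplication by $X_j$ is bounded on $\mathfrak D$, so that $T_j$ maps $\mathfrak D\otimes H$ into $\mathfrak D$. Under the additional assumption we thus have $q\in\mathfrak D$. Then $\langle\bpartial_iq,v\rangle=\langle u_i,v\rangle$ for all $v$ in a dense subspace, i.e., $\bpartial q=u$.
\end{proof}

\end{document}
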